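# Exact degree growth for hex systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubbiotti, Kels and Viallet tested twelve consistent hex systems for integrability by fitting generating functions to finitely many degrees. We prove a closed formula for the degree of every iterate of these systems, for any staircase of initial conditions and for non-autonomous parameters. It shows that the algebraic entropy vanishes in all directions, and it establishes all the fitted sequences.

## 1. Introduction

A birational evolution is expected to be integrable when the degrees of its iterates grow polynomially, that is, when its *algebraic entropy* vanishes [7]. The criterion applies to lattice equations as well as to maps [16, 17]. In practice one computes some degrees and guesses the rest, and proving the guess is a separate problem.

For maps, a proof can come from the action on a Picard group [15] or from counting the preimages of singular values [11]. Less is known on lattices. Roberts and Tran [14] derived polynomial growth for many quad equations from a conjecture on common factors. Mase [13] made the counting method rigorous for quad equations, for the degree in one initial value.

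*Hex systems* were introduced by Kels [12], and their entropy was defined by Gubbiotti, Kels and Viallet [9]. For the systems of type A they found the degrees $n^2+n+1$. For those of type C they found further sequences, labelled $s_1,\dots,s_8,a_1,\dots,a_4$, whose generating functions have poles at the cube roots of unity. They state that these results are heuristic. We know of no later proof.

In this paper we prove one formula that contains all these sequences. It holds on every staircase and allows each strip of the lattice its own parameter. It also shows that the degrees of an asymmetric system depend on the colour of the cell.

We use the known relation between hex systems and consistent cubes [8, 12], and the flips of paths of [3]. The singular configurations are those studied for type Q equations in [5, 6]. The counting follows the idea of [11, 13], and flips act on degrees as reflections, as in [15]. The main new step is to carry all singularities, including the hyperplane at infinity, from one layer of the lattice to the next.

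Section 2 recalls the systems. Section 3 states and proves the degree formula, and Section 4 applies it to the examples of [9]. Section 5 lists some open problems. Appendix A contains the three-leg forms.

## 2. Hex systems

Label the vertices of a hexagon cyclically by $x_a,\dots,x_f$. The edges $bc,ef$ carry $\alpha$, the edges $cd,fa$ carry $\beta$, and the edges $ab,de$ carry $\gamma$. A hex system of type C consists of

$$
\begin{aligned}
C(x_b;x_c,x_d,x_a,x_f;\gamma,\alpha,\beta)&=0, & \overline C(x_a;x_f,x_e,x_b,x_c;\gamma,\beta,\alpha)&=0,\\
C(x_d;x_c,x_b,x_e,x_f;\gamma,\beta,\alpha)&=0, & \overline C(x_e;x_f,x_a,x_d,x_c;\gamma,\alpha,\beta)&=0,
\end{aligned}\tag{2.1}
$$

and two more equations, centred at $x_c$ and $x_f$. For type A one takes $C=\overline C=A$. We use the names of the equations in [9]. All the systems below are *consistent* [12, Theorem 2]: their six equations determine any two adjacent variables rationally from the other four.

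These systems are built from two kinds of quad equations. The first is the type Q equation of [1],

$$
Q=\sigma_\alpha(xx_1+x_2x_{12})-\sigma_\beta(xx_2+x_1x_{12})-\sigma_{\alpha-\beta}(x_1x_2+xx_{12})+\sigma_\alpha\sigma_\beta\sigma_{\alpha-\beta}R=0. \tag{2.2}
$$

Table 1 gives $\sigma$, $R$ and the uniformisation $x=f(X)$.

**Table 1.** Type Q equations.

| Equation | $\sigma_\alpha$ | $R$ | $f(X)$ | Type A system |
|---|---|---|---|---|
| $Q1_0$ | $\alpha$ | $0$ | – | $A2_{(0;0)}$ |
| $Q1_1$ | $\alpha$ | $1$ | $X$ | $A2_{(1;0)}$ |
| $Q2$ | $\alpha$ | $x+x_1+x_2+x_{12}-\alpha^2+\alpha\beta-\beta^2$ | $X^2$ | $A2_{(1;1)}$ |
| $Q3_0$ | $\sinh\alpha$ | $0$ | $e^X$ | $A3_{(0)}$ |
| $Q3_1$ | $\sinh\alpha$ | $-1$ | $\cosh X$ | $A3_{(1)}$ |

The second is a Bäcklund transformation between two type Q equations [2, 4]. It links an edge $(x,x_1)$ to an edge $(y,y_1)$, both with parameter $\alpha$. The edges $(x,y)$ and $(x_1,y_1)$ carry $\gamma$ and are called *H-edges*. All other edges are *Q-edges*. With $y=f(Y)$ and $v^\pm=y_1-f(Y\pm\alpha)$, the equation is

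$$
B=v^+\bigl(x_1-g(Y+\gamma-\alpha)\bigr)-\kappa\,v^-\bigl(x-g(Y+\gamma)\bigr)=0. \tag{2.3}
$$

Here $g$ is given in Table 2, and $\kappa=1$ or $e^\alpha$ according as $y$ solves $Q1_1$ or $Q3_0$. For $C1_{(0)}$ one has instead $B=(x_1-x)(y_1-y)+2\alpha$, and we put $v^\pm=y_1-y$.

**Table 2.** Type C systems.

| Centred at $y$ | Centred at $x$ | $y$ solves | $x$ solves | $g(Y)$ | $\tau(x,y)$ |
|---|---|---|---|---|---|
| $C1_{(0)}$ | same | $Q1_0$ | $Q1_0$ | – | $1$ |
| $C1_{(1)}$ | $C2_{(0;0;0)}$ | $Q1_1$ | $Q1_0$ | $0$ | $x$ |
| $C2_{(1;0;0)}$ | same | $Q1_1$ | $Q1_1$ | $-Y$ | $x+y-\alpha$ |
| $C2_{(1;0;1)}$ | $C2_{(1;1;0)}$ | $Q1_1$ | $Q2$ | $Y^2$ | $x-(y-\alpha)^2$ |
| $C3_{(0;0;0)}$ | same | $Q3_0$ | $Q3_0$ | $0$ | $xy$ |
| $C3_{(1;0;0)}$ | same | $Q3_0$ | $Q3_0$ | $e^{-Y}$ | $xy-e^\alpha$ |
| $C3_{(1/2;0;1/2)}$ | $C3_{(1/2;1/2;0)}$ | $Q3_0$ | $Q3_1$ | $\cosh Y$ | $2e^\alpha xy-y^2-e^{2\alpha}$ |

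In every case $B$ is multilinear and invariant under $(x,y)\leftrightarrow(x_1,y_1)$. For the *symmetric* systems, marked "same", it is also invariant under $(x,x_1)\leftrightarrow(y,y_1)$.

When only one H-edge is involved, we set $\gamma=0$ by translating or scaling $y$. The determinant of $B$ as a bilinear form in $x,y_1$ is then a constant multiple of $\tau(x_1,y)$. We write $\theta=\deg\tau$.

Take two quadrilaterals $(x,x_a,x_b,x_o)$ and $(x,x_c,x_d,x_o)$, with $\beta,\alpha,\gamma$ on the edges $xx_a,xx_c,xx_o$. Put $Q$ on the first. On the second put $Q$ for type A, and $B$ with H-edge $xx_c$ for type C. Expanding the resultant in $x_o$ gives, up to a constant factor, the polynomial $A$ or $C$ with arguments $(x;x_a,x_b,x_c,x_d;\alpha,\beta,\gamma)$. (In the appendix of the arXiv version of [9], a plus sign is missing in $A2$. In $C2$, the factor $\delta_1$ should also multiply the line beginning with $\beta(\beta-\gamma)$.)

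Now add to the hexagon a vertex joined to $b,d,f$ and a vertex joined to $a,c,e$. This gives a cube. Define the two new values from the faces containing $bcd$ and $efa$. Then (2.1) says exactly that the other four face equations hold. So the cube is consistent, and the hex system is obtained from it by forgetting two opposite vertices.

## 3. Degrees for hex systems

### 3.1. Initial conditions and evolution

A *strip* is an infinite row of hexagons glued along opposite edges. These edges share one parameter, which may vary from strip to strip.

For type A all edges are Q-edges. For type C the $\gamma$-edges are H-edges, and the mid-lines of their strips cut the lattice into *layers*. As in [9], the roles of $C$ and $\overline C$ alternate between these strips. Thus $x$-layers and $y$-layers alternate, and each vertex is the centre of one kind of equation. In a symmetric system any layer can be regarded as either kind.

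We assume only that

$$
\sigma_\alpha\neq0\ \text{ on each strip of Q-edges},\qquad \sigma_{\alpha-\beta}\ne0\ \text{ when two such strips cross}. \tag{3.1}
$$

A *staircase* is a path of $N$ edges that crosses no strip twice. Its vertices carry $N+1$ independent initial values. The evolution replaces three consecutive edges of a hexagon by the other three. If it reaches a vertex $V$, we write $d(V)$ for the degree of the value at $V$ as a rational function on $\mathbb{CP}^{N+1}$. This is the degree used in [9].

Number the edges of the staircase $1,\dots,N$, and let $p_1<p_2<\cdots$ be the numbers of the Q-edges. Let $S$ be the set of $i$ such that the strip of the $i$-th Q-edge separates $V$ from the start of the staircase. Put $m=|S|$.

The *block* of $V$ is the part of the staircase lying in the layer of $V$. Suppose that $l$ Q-edges precede its first vertex and $l'$ precede its last. If $l\le m\le l'$, put $L(V)=1$. This is always the case for type A.

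Otherwise put $j=m-l'$ if $m>l'$, and $j=l-m$ if $m<l$. Leave the block forwards in the first case and backwards in the second. Let $r_i$ be the number of H-edges met before the $i$-th Q-edge, with $r_0=0$, and set

$$
o_j=\#\{1\le i\le j: r_i\text{ odd}\},\qquad b=\#\{1\le i\le j:r_i=1\}.
$$

Then $L(V)=L_j$ is given by Table 3.

**Table 3.** The linear term.

| Equation centred at $V$ | $L_j$ |
|---|---|
| $C1_{(0)}$, $C1_{(1)}$ | $1+o_j$ |
| $C2_{(0;0;0)}$, $C3_{(0;0;0)}$ | $1+o_j+\lfloor r_j/2\rfloor$ |
| $C2_{(1;0;0)}$ | $j+\lceil r_j/2\rceil$ |
| $C3_{(1;0;0)}$, $C2_{(1;0;1)}$, $C3_{(1/2;0;1/2)}$ | $j+r_j$ |
| $C2_{(1;1;0)}$, $C3_{(1/2;1/2;0)}$ | $\max(j+r_j,\ 2j+r_j+r_{j-1}-b-3)$ |

**Theorem 3.1.** *For each system in Tables 1 and 2, all parameters satisfying (3.1), every staircase and every vertex $V$ reached from it,*

$$
d(V)=\sum_{i\in S}p_i-\sum_{i=1}^{m}p_i+L(V). \tag{3.2}
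$$

*In particular $d(V)\le N^2/4+2N$, so all these systems are globally integrable in the sense of [9].*

**Remark 3.2.** The parameters do not appear in (3.2), so no special values allowed by (3.1) lower the degrees. The term $L$ will turn out to be a degree for the equation $B$ alone. Linear growth for such trapezoidal equations was observed in [10].

The rest of this section proves the theorem.

### 3.2. Definitions

We allow arbitrary paths $z_0,z_1,\dots$ of Q-edges and H-edges. A *flip* at $z_k$ exchanges the two adjacent edges and replaces $z_k$ by the fourth vertex $z_k'$ of their quadrilateral. It is *allowed* for a Q-edge and an H-edge, and for two Q-edges with $\sigma_{\alpha-\beta}\neq0$.

One step of the hex evolution consists of three flips. Consistency of the cube is the braid relation for flips. Hence the outcome of a sequence of allowed flips depends only on the final order of the edges.

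The value $z_k'$ is a Möbius function of $z_k$. Its determinant is a form of bidegree $(2,2)$ in $z_{k-1},z_{k+1}$, and we call its zero set the *critical curve*. For two Q-edges this curve is $(f(X+\alpha),f(X+\beta))$, together with $(f(X-\alpha),f(X-\beta))$. For $Q1_0$ it is the diagonal. If one edge is an H-edge, it is $\tau=0$ together with its components at infinity.

A *place* is the order $\nu$ along a prime divisor of $\mathbb{CP}^{N+1}$, and $\deg\nu$ is the degree of that divisor. The hyperplane at infinity gives $\nu_\infty$, and the other places are *finite*. Put $\operatorname{po}(u)=\max(0,-\nu(u))$. For a nonzero rational function $u$,

$$
\deg u=\sum_\nu\deg\nu\cdot\operatorname{po}(u),\qquad \sum_\nu\deg\nu\cdot\nu(u)=0. \tag{3.3}
$$

We describe a place by its restriction to the field generated by the variables of a path. Variables are *generic* at a place if their residues are algebraically independent. Three kinds of restriction will occur.

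**Ordinary places** are trivial, or are the order along a prime divisor of the product of the projective lines of the variables.

**Vertex places.** Around each of its vertices, each of our quad equations has a three-leg form $\Lambda_1(z_1)=\Lambda_2(z_2)\Lambda_{12}(z_{12})$; see Appendix A. The legs are Möbius functions with coefficients depending on that vertex. The leg of an edge does not depend on the quadrilateral.

Let $\Lambda_\mp$ be the legs from an interior vertex $z_k$ to $z_{k\mp1}$. Use as coordinates $\Lambda_-$, $\Lambda_+/\Lambda_-$ and the $z_i$ with $i\neq k\pm1$. Then $E_k^+$ is the divisor $\Lambda_-=0$, and $E_k^-$ is the divisor $\Lambda_-=\infty$.

For $Q2$ and $Q3_1$ we replace $z_k$ by its uniformising variable $X_k$ or $e^{X_k}$. The two divisors are then conjugate and define a single place. For $Q1_0$ the form is additive, and we use $\Lambda_+-\Lambda_-$. There is again a single place, $\Lambda_-=\infty$, which we denote by either symbol.

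**Scaling places** are defined on a *segment*, meaning a path $z_0,\dots,z_M$ without H-edges. Each is the order in $\epsilon$ after a substitution involving independent indeterminates $\xi_i$.

A *right tail from $k$* has $z_i=\xi_i$ for $i<k$ and $z_i=T(\xi_i)$ for $i\geq k$. Left tails are the mirror images. We admit the following choices of $T$:

- $T(\xi)=\xi/\epsilon$ in an $x$-layer of (2.3), and also $T(\xi)=\epsilon\xi$ there if $g=0$;
- $T(\xi)=\xi+1/\epsilon$ in layers where the centred equation is $C1_{(0)}$ or $C1_{(1)}$.

The remaining scaling places have the form

$$
z_0=\xi_0/\epsilon,\qquad z_i-z_{i-1}=\epsilon^{\omega_i}\xi_i,\qquad \omega_i\in\{-1,\,1-\theta\}, \tag{3.4}
$$

with all $\omega_i=-1$ for type A.

**Definition 3.3.** A segment is *admissible* if $\nu_\infty$ restricts to (3.4), and every finite place restricts to an ordinary place, a vertex place or a tail.

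### 3.3. Calculation in one layer

**Lemma 3.4.** *Consider a flip at $z_k$ in a path with at most one H-edge.*

*(a) Ordinary places that are not components of the critical curve stay ordinary. The places $E_i^\pm$ with $i\ne k$ are preserved.*

*(b) The places $E_k^\pm$ become, bijectively, the components of the critical curve on which a neighbour in the layer of $z_k$ is non-constant.*

*(c) On a segment, scaling places are preserved.*

*Proof.* (a) Away from the critical curve the flip is an isomorphism. This covers the ordinary places and the $E_i^\pm$ with $|i-k|\geq2$. For $i=k\pm1$, use the three-leg form around $z_i$. The flip multiplies one leg by a unit, or in the additive case adds a regular function to it.

(b) The three-leg form around $z_k$ makes $\Lambda_+/\Lambda_-$, or $\Lambda_+-\Lambda_-$, a Möbius function of $z_k'$. So $z_k'$ is generic at $E_k^\pm$, while $(z_{k-1},z_{k+1})$ runs over a curve. The place is therefore a prime divisor of the new path.

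For two Q-edges we get all components of the critical curve. With an H-edge, the places $E^+$ and $E^-$ at a $y$-vertex of (2.3) give $x=g(Y-\alpha)$ and $x=\infty$. The place at a $Q2$ or $Q3_1$ vertex gives $\tau=0$. The place at a $Q1_0$ vertex makes the neighbour in the other layer infinite. Comparison with Table 2 proves (b).

(c) We must show that the induced map on the $\xi_i$ stays invertible as $\epsilon\to0$. For a tail containing $z_k$, first apply $T^{-1}$ to all four variables. This preserves $Q$, or turns it into its quadratic part in the limit. Whether or not the tail contains $z_k$, at most one neighbour now tends to $0$ or $\infty$, and the other is generic. Such a pair is not on the critical curve.

The same argument covers (3.4) when all $\omega_i=-1$. Otherwise the equation is $Q1_\delta$. For $w=z_k-z_{k-1}$ and $\tilde w=z_{k+1}-z_k$, with parameters $\alpha$ and $\beta$, the flip is

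$$
w'=\beta\,\frac{w(w+\tilde w)-\delta\alpha(\alpha-\beta)}{\beta w+\alpha\tilde w},\qquad
\tilde w'=\alpha\,\frac{\tilde w(w+\tilde w)+\delta\beta(\alpha-\beta)}{\beta w+\alpha\tilde w}.
$$

If $w$ and $\tilde w$ have equal orders, their leading coefficients undergo a flip of $Q1_0$ or $Q1_\delta$. If not, each leading coefficient is multiplied by a nonzero constant. ∎

Since flips are involutions, (b) also describes what happens to the components of the critical curve. It follows that flips preserve admissibility.

On an admissible segment put $d_k=\deg z_k$. Define $e_k(\nu)$ as follows:

- it is $0$ at ordinary places and at $E_i^\pm$ for $i\ne k$;
- it is $1$ at $E_k^\pm$, or $2$ in the case of $Q1_0$;
- at a scaling place it is $\operatorname{po}(z_{k-1})+\operatorname{po}(z_{k+1})+\min\{\nu(z_k-z_{k-1}),\nu(z_{k+1}-z_k)\}$.

Finally, for $0<k<M$, put

$$
\rho_k=d_{k-1}+d_{k+1}-\sum_\nu\deg\nu\cdot e_k(\nu),
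$$

and choose $\lambda_1,\dots,\lambda_M$ with $\lambda_{k+1}-\lambda_k=\rho_k$.

**Proposition 3.5.** *An allowed flip at $z_k$ adds $\rho_k$ to $d_k$ and exchanges $\lambda_k$ with $\lambda_{k+1}$. If allowed flips bring a set $S$ of $m$ edges to the front, the vertex following them has degree*

$$
d_m+\sum_{i\in S}\lambda_i-\sum_{i=1}^m\lambda_i .
$$

*Proof.* The denominator of $z_k'$ is

$$
\Delta=\sigma_\alpha z_{k+1}-\sigma_\beta z_{k-1}-\sigma_{\alpha-\beta}z_k+\text{const}.
$$

As forms of multidegree $(1,1,1)$, the numerator and denominator vanish together to the order

$$
\nu(\Delta)+\operatorname{po}(z_{k-1})+\operatorname{po}(z_k)+\operatorname{po}(z_{k+1})-\operatorname{po}(z_k').
$$

We claim that this equals $e_k(\nu)$. The two forms have no common factor, so the order is $0$ at ordinary places. It is $0$ at $E_i^\pm$ for $i\neq k$, because the Möbius map is invertible there.

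At $E_k^\pm$ there are no poles. This place is the blow-up of a curve on which the linear polynomial $\Delta$ vanishes, so $\nu(\Delta)=1$. For $Q1_0$ we have instead $\Delta=\pm w\tilde w(\Lambda_+-\Lambda_-)$, so $\nu(\Delta)=2$.

At a scaling place $\operatorname{po}(z_k')=\operatorname{po}(z_k)$ by Lemma 3.4(c), and $\nu(\Delta)$ is the minimum in the definition of $e_k$. This proves the claim, and (3.3) gives $d_k'=d_k+\rho_k$.

By Lemma 3.4 the flip does not change $e_i(\nu)$ for $i\ne k$. Hence $\rho_{k\pm1}'=\rho_{k\pm1}+\rho_k$. Flipping back shows that $\rho_k'=-\rho_k$. So $\lambda_k$ and $\lambda_{k+1}$ are exchanged, and each $d_m-\sum_{i\le m}\lambda_i$ is invariant. ∎

### 3.4. Changing layer

Every tuple below is obtained from a set of initial values by a birational change of variables, followed by forgetting some of the variables.

**Lemma 3.6.** *Suppose two such tuples come from disjoint sets of initial values. A finite place is either trivial on both and ordinary on their union, or comes from a finite place of one set and leaves the other tuple generic.*

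*Proof.* The second case holds if the polynomial of the place involves only one set. Otherwise the place is trivial on the field of each set. The birational changes are then isomorphisms at its generic point, so it remains a prime divisor. After variables are forgotten, it is a prime divisor or is trivial. ∎

In particular, joining two admissible segments by a Q-edge gives an admissible segment, provided their tails point away from the new edge. At $\nu_\infty$ the leading coefficients of the two segments are independent, and the new edge has $\omega=-1$.

Now let $z_0,\dots,z_M$ be an admissible segment, the *source*. Assume that it has only right tails, all from indices $k\ge1$. Attach an H-edge on its left, ending in a new initial value $\bar z_0$. Flipping this edge to the right produces the paths

$$
\Gamma_k=(\bar z_0,\dots,\bar z_k,z_k,\dots,z_M),\qquad 0\le k\le M,
$$

and finally the *target* $\bar z_0,\dots,\bar z_M$. One of the two segments is an $x$-layer and the other is a $y$-layer. We write $v_k^\pm$ for $v^\pm$ on the edge $(y_{k-1},y_k)$.

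**Lemma 3.7.** *The target is admissible and has only right tails. At each finite place one of the following holds.*

*(i) The source has a tail from $k$, and the target has a divisor on its $k$-th edge. This divisor is $v_k^+=0$, $v_k^-=0$ or $\bar z_k=\bar z_{k-1}$, for $T=\xi/\epsilon$, $\epsilon\xi$ or $\xi+1/\epsilon$ respectively.*

*(ii) On some $\Gamma_k$ the place is a divisor $\bar z_k=\infty$ or $\bar z_k=0$, and the target has a tail from $k$.*

*(iii) The place is ordinary or a vertex place on every $\Gamma_k$, and hence on the target.*

*Moreover, for $0<k<M$,*

$$
\text{the $x$-layer has the divisor } x_k=\infty\iff\text{the $y$-layer has }E_k^-. \tag{3.5}
$$

*Proof.* Suppose the source has a tail. By Lemma 3.6, $\bar z_0$ is generic.

For $T=\xi/\epsilon$, equation (2.3) gives $\nu(v_k^+)=1$, and $v_i^+/v_i^-\to\kappa\,\xi_{i-1}/\xi_i$ for $i>k$. So the target variables other than $\bar z_k$ are generic. The case $T=\epsilon\xi$ is the same, with $v_k^-$ in place of $v_k^+$. For a translation, $B$ determines each edge of the target from one difference of the source. Only the $k$-th difference has a pole, and it gives $\nu(\bar z_k-\bar z_{k-1})=1$. This is (i).

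Otherwise the place is ordinary or a vertex place on $\Gamma_0$, by Lemma 3.6. By Lemma 3.4 it remains so, unless on some $\Gamma_k$ it is a component of the critical curve with $\bar z_k$ constant. By Table 2 the constant is $\infty$, or $0$ when $g=0$, and such components occur exactly for the layers in which we admitted tails.

In that event $z_k,\dots,z_M$ are generic. If the target is an $x$-layer of (2.3), it solves a linear recursion with independent multipliers $\kappa v_i^-/v_i^+$. This gives the tail $\xi/\epsilon$ or $\epsilon\xi$. For $C1_{(0)}$ and $C1_{(1)}$, the later differences of the target are generic, which gives a translation. This is (ii).

In the remaining case we forget the last variable of $\Gamma_M$. A vertex place at $\bar z_M$ becomes a divisor on the last edge. Other vertex places are unchanged, and ordinary places stay ordinary. This is (iii).

Consider now $\nu_\infty$. If $\theta=2$, the quadratic part of $B$ has nonzero determinant. So each flip keeps all variables of order $-1$, with independent leading coefficients.

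If $\theta\le1$, the equation $B=0$ can be written as $(w+c)(\bar w+\bar c)=c'\tau$. Here $w,\bar w$ are the differences along an edge in the two layers, $c,\bar c,c'$ are constants, and $\tau$ is evaluated on the two vertices fixed by the flip. For $\theta=0$ we have $c=\bar c=0$. Thus $\omega$ becomes $-\theta-\omega$, and the leading coefficient undergoes an invertible Möbius map. So (3.4) is preserved.

Finally, either side of (3.5) excludes (i) and (ii), and determines the place on $\Gamma_0$ or $\Gamma_M$. By Lemma 3.4, the flips of the H-edge carry these two places into each other. ∎

**Proposition 3.8.** *If the last edge can be flipped with all the other edges, then the source and the target have the same numbers $\rho_k$.*

*Proof.* Let $n_k^\pm$ be the total degree of the places restricting to $E_k^\pm$ in the $y$-layer, with $n_0^\pm=0$. Counting the zeros of $v_k^+$ as a form of bidegree $(1,1)$ gives

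$$
\deg y_{k-1}+\deg y_k=c_k+n_{k-1}^++n_k^-. \tag{3.6}
$$

Here $c_k$ collects the scaling places and the places restricting to the divisor $v_k^+=0$.

Perform an allowed flip at index $k$ in both layers. By consistency they remain related by $B$. The flip preserves the divisor $v_k^+=0$, by the three-leg form around $y_{k-1}$. It also preserves the scaling places, whose contributions do not depend on the parameters. So $c_k$ and $n_{k-1}^+$ are unchanged, and $\deg y_k$ changes by the same amount as $n_k^-$.

In the $x$-layer, the poles of $x_k$ occur at scaling places and at the divisor $x_k=\infty$. The former are preserved, and by (3.5) the latter have total degree $n_k^-$. So $\deg x_k$ changes by the same amount too.

Now move the last edge to the front. By Proposition 3.5 the successive changes of degree are $\lambda_M-\lambda_k$. These numbers therefore agree in the two layers. ∎

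### 3.5. Proof of Theorem 3.1

**The quadratic term.** Add a Q-edge at each end of the staircase, with a new initial value and a parameter that can be flipped with all the others. Neither side of (3.2) changes. Every layer met by the path now contains a Q-edge of the path.

Flip the H-edges before the block of $V$ to the left end, and those after it to the right end. What remains is a segment in the layer of $V$. The value at $V$ is obtained from it by bringing the edges in $S$ to the front. These flips are allowed, because they exchange only strips that the hex evolution has exchanged.

Cut this segment at a Q-edge of the block. Its right part can be built from the right end of the path, one initial value at a time. At a Q-edge we apply Lemma 3.6, and at an H-edge we apply Lemma 3.7. In the latter case the first two entries of the source are initial values, so its tails start at $k\geq1$. The left part is built in mirror image. By Lemma 3.6 the whole segment is admissible.

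By Proposition 3.8, each $\rho_k$ can be evaluated when its vertex first becomes interior. Up to reflection, $z_{k-1}$ and $z_k$ are then initial values, and $z_{k-1}$ has just been joined. By Lemma 3.6, $e_k$ vanishes at all finite places. Also $e_k(\nu_\infty)=1$. Hence $\rho_k=\deg z_{k+1}$.

If no H-edge separates the $k$-th and $(k+1)$-th Q-edges, then $z_{k+1}$ is an initial value and has degree $1$. Otherwise it is found by solving $B=0$ from three initial values, and has degree $2$. In both cases

$$
\rho_k=p_{k+1}-p_k .
$$

So we can take $\lambda_i=p_i$, and Proposition 3.5 gives (3.2) with $d_m$ in place of $L(V)$.

**The linear term.** If $l\le m\le l'$, then $z_m$ is an initial value and $d_m=1$. Otherwise we may assume that $m>l'$. Renumber so that the block ends at $z_0$. We need $d_j=\deg z_j$, where $j<M$ because of the added edge. We call $r_i$ the *depth* of the $i$-th Q-edge, and number the H-edges $1,2,\dots$ away from the block.

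*Case 1: $C1_{(0)}$, or $g=0$.* Here $B$ is a Möbius relation between the difference or ratio along an edge in one layer and that in the next. Crossing two H-edges restores this quantity.

For $C1_{(0)}$ and $C1_{(1)}$, the value $z_j$ is $z_0$ plus $j$ differences. Those of even depth are linear. Each one of odd depth has one simple pole along its own hyperplane. With the simple pole at infinity this gives $d_j=1+o_j$.

For $C2_{(0;0;0)}$ and $C3_{(0;0;0)}$, the value $z_j$ is $z_0$ times $j$ ratios. Each ratio of odd depth is a quotient of two linear polynomials. The ratios of a given even depth telescope to a single such quotient. These linear polynomials are pairwise non-proportional, so $d_j=1+o_j+\lfloor r_j/2\rfloor$.

*Transport of divisors when $g\neq0$.* No finite place gives an interior divisor $x_k=\infty$, or a place $E_k^-$ in a $y$-layer, during the construction of the right part. Indeed, joining creates neither, and (3.5) only converts one into the other. So in an $x$-layer the poles of $x_j$ are $\nu_\infty$ and the tails from $i\le j$. All of them are simple.

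Put $u_i=x_i-g(Y_i)$. Let $h_i$ be the divisor on which $(x_{i-1},x_i)=(g(Z),g(Z-\alpha_i))$ for some $Z$. Equation (2.3) and its reflection read

$$
v_i^+\bigl(x_i-g(Y_{i-1}-\alpha_i)\bigr)=\kappa v_i^-u_{i-1},\qquad
v_i^-\bigl(x_{i-1}-g(Y_i-\alpha_i)\bigr)=\text{const}\cdot v_i^+u_i .
$$

They show how divisors move as an H-edge is flipped past them:

$$
\begin{array}{lll}
\text{from $y$ to $x$:}& v_i^+\mapsto\text{tail from }i, & v_i^-\mapsto u_i\mapsto h_{i+1},\\
\text{from $x$ to $y$:}& \text{tail from }i\mapsto v_i^+, & h_i\mapsto u_i\mapsto v_{i+1}^+ .
\end{array}\tag{3.7}
$$

The step $h_i\mapsto u_i$ is needed only for the asymmetric systems, where $g$ is even. For the symmetric systems, $h_{i+1}$ is the divisor $v_{i+1}^+$ of the new layer.

By Lemma 3.7, and because the flips are birational, (3.7) gives every way in which a target acquires a tail from $i$, or a divisor $v_i^+$ or $h_i$, with $i<M$. A target never acquires $v_i^-$ with $i<M$. If it did, reading (2.3) backwards would give poles of $x_{i-1},\dots,x_0$. But the first entry of the source is an initial value.

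All the places to be counted therefore start on an edge of the staircase. There $v^\pm$ has degree $1$, and the divisor $u$ of an H-edge has degree $\theta$. In the asymmetric systems $h$ has degree $2$.

*Case 2: $C2_{(1;0;0)}$ and $C3_{(1;0;0)}$.* By (3.7), the finite poles of $z_j$ are:

- $v_i^+$ for $i\le j$ of odd depth;
- $v_i^-$ for $i\le j-1$ of even depth;
- $u$ for each of the $\lfloor r_j/2\rfloor$ even-numbered H-edges before the $j$-th Q-edge.

Write $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails. Then

$$
d_j=1+j-[r_j\text{ even}]+\theta\lfloor r_j/2\rfloor .
$$

This is $j+\lceil r_j/2\rceil$ for $\theta=1$, and $j+r_j$ for $\theta=2$.

*Case 3: $C2_{(1;0;1)}$ and $C3_{(1/2;0;1/2)}$.* The segment is a $y$-layer, so it has no tails. Let $G_j$ be the total degree of the places restricting to a divisor $v_i^+$ with $1\le i\le j$. By (3.7) these are:

- $h_i$ for $i\le j-1$ of odd depth;
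- $v_i^+$ for $i\le j$ of even depth, and $v_i^-$ for $i\le j-2$ of even depth;
- $u$ for $\lceil r_j/2\rceil$ odd-numbered and $\lfloor r_{j-1}/2\rfloor$ even-numbered H-edges.

Hence $G_1=2$, and for $j\geq2$,

$$
\begin{aligned}
G_j&=2(j-1)+[r_j\text{ even}]-[r_{j-1}\text{ even}]+2\lceil r_j/2\rceil+2\lfloor r_{j-1}/2\rfloor\\
&=2(j-1)+r_j+r_{j-1}.
\end{aligned}
$$

Count the zeros of $v_j^+$ and $v_j^-$ as in (3.6), with $G_0=0$. The place $\nu_\infty$ contributes $1$ to each, and all $n_k^-$ vanish. So

$$
d_{j-1}+d_j=1+(G_j-G_{j-1})+n_{j-1}^+=1+n_j^+ .
$$

Since $n_0^+=0$, we get $n_j^+=G_j$. With $d_0=1$ this yields $d_j=j+r_j$.

*Case 4: $C2_{(1;1;0)}$ and $C3_{(1/2;1/2;0)}$.* The finite poles of $z_j$ are the places restricting to a divisor $v_i^+$, with $i\le j$, in the $y$-layer of depth one. Its own $b$ edges contribute $b$. The later edges contribute the number $G_{j-b}$ of Case 3, computed with depths reduced by one.

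Thus $d_j=j+1$ if $j=b$, and $d_j=j+2$ if $j=b+1$. For $j\ge b+2$,

$$
d_j=2j+r_j+r_{j-1}-b-3 .
$$

This is the last row of Table 3, and (3.2) is proved.

Finally, the difference of the two sums in (3.2) is at most $m(N-m)\le N^2/4$, and $L(V)\le2N$. ∎

## 4. Examples

On the staircases of [9], the edge types repeat in the pattern $u,v,w,v$, where $v$ is the type of the edge joining the two distinguished vertices. A cell at level $n$ depends on $4n$ consecutive initial values. Its distinguished vertices are separated from the first of these by $n$ strips of type $w$, and by the first $n-1$ or $n$ strips of type $v$. The corresponding edges have numbers $4i-1$ and $2i$. Their sum is $3n^2$ for one vertex and $3n^2+2n$ for the other.

### 4.1. Hex systems of type A

Here $p_i=i$ and $L=1$, with $m=2n-1$ or $m=2n$. In both cases (3.2) gives

$$
d[n]=n^2+n+1, \tag{4.1}
$$

in all six directions.

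### 4.2. Symmetric systems of type C

In the NW and SE directions the edges of type $v$ are the H-edges. Then $p_i=2i-1$, $m=n$ and $L=1$, and we obtain (4.1) again.

In the other four directions, read the staircase so that it starts with an H-edge. Then $r_i=\lceil i/3\rceil$ and $p_i=i+\lceil i/3\rceil$, so that $\sum_{i\le m}p_i=m+\lceil2m^2/3\rceil$. This gives the following result.

**Corollary 4.1.** *For every system of type C, the degrees at level $n\geq1$ in the NE direction are*

$$
d_c[n]=\Bigl\lfloor\frac{(n+1)^2}{3}\Bigr\rfloor+L_{2n-1},\qquad d_d[n]=\Bigl\lfloor\frac{n^2}{3}\Bigr\rfloor+L_{2n}. \tag{4.2}
$$

*The same formulas hold in the directions N, SW and S, with $(c,d)$ replaced by $(c,b)$, $(f,a)$ and $(f,e)$ respectively.*

Table 4 lists the values of $L_j$. Here $o_j=3\lfloor j/6\rfloor+\min(j\bmod 6,\,3)$.

**Table 4.** The symmetric systems.

| System | $L_j$ | Sequences $d_c,d_d$ in [9] |
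|---|---|---|
| $C1_{(0)}$ | $1+o_j$ | $s_1,s_2$ |
| $C2_{(1;0;0)}$ | $j+\lceil j/6\rceil$ | $s_3,s_4$ |
| $C3_{(0;0;0)}$ | $1+o_j+\lfloor (j+2)/6\rfloor$ | $s_5,s_6$ |
| $C3_{(1;0;0)}$ | $j+\lceil j/3\rceil$ | $s_7,s_8$ |

These formulas reproduce the terms listed in [9]. For instance, $C3_{(1;0;0)}$ has $d_c[16]=96+31+11=138$, the last listed term of $s_7$.

In each case $d[n+3]-d[n]$ is linear in $n$. This proves the denominator $(1-z)^2(1-z^3)$ of the fitted generating functions. The period three comes from the three Q-edges between consecutive H-edges.

### 4.3. Asymmetric hex systems of type C

In the NW and SE directions we again have (4.1). In the other directions, consecutive cells of one level have opposite colours, and they have different degrees.

If the equation centred at the vertex is $C2_{(1;1;0)}$ or $C3_{(1/2;1/2;0)}$, then $L_1,\dots,L_4=2,3,4,6$, and

$$
L_j=2j+\lceil j/3\rceil+\lceil (j-1)/3\rceil-6\qquad(j\geq5).
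$$

With these values, (4.2) gives the sequences $a_3$ and $a_4$. The cells of the other colour have the smaller sequences $s_7$ and $s_8$.

Likewise $C2_{(0;0;0)}$ gives $a_1=s_5$ and $a_2=s_6$, while its partner $C1_{(1)}$ gives $s_1$ and $s_2$. So the sequences reported in [9] for the asymmetric systems are, in each case, those of the colour with the larger degrees.

## 5. Conclusions and outlook

We have determined the degree of every iterate of the twelve consistent hex systems considered in [9]. The quadratic part depends only on how the strips cross the staircase. The particular equation affects only a linear term. On the staircases of [9], the growth is $n^2+O(n)$ for type A. For type C it is $n^2+O(n)$ in two directions and $n^2/3+O(n)$ in the other four.

Some questions are left open:

- Prove the exponential growth observed in [9] for the non-consistent systems of type B.
- Decide whether vanishing entropy forces the parameters to be constant along strips, up to symmetries.
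- Find the degrees of periodic reductions, where the initial values on different edges are no longer independent.

## Appendix A. Three-leg forms

Put

$$
F_\alpha(X,z)=\frac{z-f(X+\alpha)}{z-f(X-\alpha)}.
$$

Around $x=f(X)$, equation (2.2) is equivalent to [1]

$$
F_\alpha(X,x_1)=F_\beta(X,x_2)\,F_{\alpha-\beta}(X,x_{12}).
$$

For $Q1_0$ the form is additive:

$$
\frac{\alpha}{x-x_1}=\frac{\beta}{x-x_2}+\frac{\alpha-\beta}{x-x_{12}}.
$$

Around $y$, with $\gamma=0$, equation (2.3) is

$$
F_\alpha(Y,y_1)=\bigl(x-g(Y)\bigr)\,\frac{\kappa}{x_1-g(Y-\alpha)}.
$$

For the symmetric systems this also gives the form around $x$. Around $x=X^2$ in $Q2$, and around $x=\cosh X$ in $Q3_1$, the forms are respectively

$$
F_\alpha(X,x_1)=\frac{y+X}{y-X}\cdot\frac{y_1-\alpha-X}{y_1-\alpha+X},\qquad
F_\alpha(X,x_1)=\frac{y-e^{-X}}{y-e^{X}}\cdot\frac{y_1-e^{\alpha+X}}{y_1-e^{\alpha-X}}.
$$

Around a $Q1_0$ vertex $x$, the forms for $C2_{(0;0;0)}$ and $C1_{(0)}$ are respectively

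$$
\frac{\alpha}{x-x_1}=\frac{y}{2x}-\frac{y_1-\alpha}{2x},\qquad \frac{\alpha}{x-x_1}=-\frac y2+\frac{y_1}{2}.
$$

The forms around the other vertices follow by symmetry.
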